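\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumerate}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{defn}{Definition}

\title{Prime and invariant ideals in group algebras of algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16S34, 20C07, 20G15}

\begin{document}

\begin{abstract}
Let $F$ be an infinite field of characteristic $p$, let $V$ be a finite dimensional $F$-vector space and let $K$ be a field of characteristic different from $p$. We describe the ideals of the group algebra $K[V]$ that are invariant under a group $\Gamma$ generated by one-parameter unipotent subgroups of $\GL(V)$: they are intersections of ideals induced from $\Gamma$-invariant characters of subgroups of $V$. This solves the invariant ideal problem of Passman and Zalesski\u{\i} for all rational modules of Chevalley groups over $F$, with no irreducibility assumption. When $F$ is locally finite, the same description holds for every connected linear algebraic group $G$. If in addition $K$ has characteristic zero, we prove that every prime ideal of $K[G(F)]$ is controlled by the centre of the corresponding quotient group.
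\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ideals in group algebras}
Group algebras of infinite simple groups often have very few ideals; see the survey \cite{Z}. For example, Hartley and Zalesski\u{\i} \cite{HZ} showed that for an infinite simple periodic linear group, the augmentation ideal is the only proper non-zero ideal. Passman and Zalesski\u{\i} began the study of extensions of such groups. The central problem there is the following: given a vector space $V$ over an infinite field $F$ and a large group $\Gamma\leq\GL(V)$, describe the $\Gamma$-invariant ideals of the group algebra $K[V]$ of the additive group of $V$.

Brookes and Evans \cite{BE} treated the natural module for $\GL_n(F)$. The scalar action of $F^\times$ was dealt with in \cite{PZ1} and \cite{OPZ}, and a torus acting on $F\oplus F$ in \cite{P2}. The results closest to ours are those of \cite{PZ2} and \cite{P1}. They show that if $\Gamma$ is a quasi-simple group of Lie type over an infinite locally finite field, acting non-trivially on $V$ with no proper non-zero invariant subgroup, then in cross characteristic the augmentation ideal is the only proper non-zero invariant ideal. We consider arbitrary rational modules, over arbitrary infinite fields of positive characteristic.

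\subsection{Invariant ideals}\label{Setup}
Throughout, $F$ is an infinite field of characteristic $p>0$, $K$ is a field of characteristic different from $p$, and $V$ is a finite dimensional $F$-vector space. We write $[v]$ for the element of $K[V]$ given by $v\in V$. Algebraic groups are linear and smooth.

\begin{defn}
A subgroup $\Gamma$ of $\GL(V)$ is \emph{admissible} if one of the following holds.
\begin{enumerate}
\item[(U)] $\Gamma$ is generated by the images of homomorphisms $(F,+)\to\GL(V)$ whose matrix entries are polynomials.
\item[(L)] $F$ is locally finite, and $\Gamma$ is the image of $G(F)$ for a connected algebraic $F$-group $G$ acting rationally on $V$.
\end{enumerate}
\end{defn}

Condition (U) holds for the group generated by the root subgroups of a Chevalley group, acting on any rational module.

A proper $\Gamma$-invariant ideal $I$ is \emph{$\Gamma$-prime} if it does not contain the product of two strictly larger $\Gamma$-invariant ideals. An ideal $I$ of a group algebra $K[H]$ is \emph{controlled} by a normal subgroup $N$ if $I=(I\cap K[N])K[H]$.

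\subsection{Main results}
Our first result is an analogue of Roseblade's control theorem \cite[Theorem D]{R}.

\begin{MainThm}\label{A}
Let $\Gamma\leq\GL(V)$ be admissible, let $I$ be a $\Gamma$-prime ideal of $K[V]$, and let
\[N=\{v\in V:[\gamma v]-[v]\in I\mbox{ for all }\gamma\in\Gamma\}.\]
Then $I$ is controlled by $N$, and $I\cap K[N]$ is the kernel of the map $K[N]\to\overline K$ given by a $\Gamma$-invariant character $N\to\overline K^\times$. Every proper $\Gamma$-invariant ideal of $K[V]$ is an intersection of $\Gamma$-prime ideals.
\end{MainThm}

Over locally finite fields we can treat the whole group algebra of an algebraic group, whatever its radical may be.

\begin{MainThm}\label{B}
Suppose that $F$ is locally finite and that $K$ has characteristic zero. Let $G$ be a connected algebraic $F$-group, let $P$ be a prime ideal of $K[G(F)]$, and let $Z$ be the group of elements of $G(F)$ that are central modulo $P$. Then $P$ is controlled by $Z$, and $P\cap K[Z]$ is the kernel of the map given by a character $Z\to\overline K^\times$.
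\end{MainThm}

In the setting of Theorem \ref{B} the group algebra is von Neumann regular, so all its proper ideals are intersections of these primes.

\subsection{Consequences and limitations}
Suppose that $\Gamma$ acts trivially on no non-zero section of $V$. Then the $\Gamma$-prime ideals of $K[V]$ correspond bijectively to the invariant subgroups of $V$ (Corollary \ref{Aug}). If $V$ is a noetherian $\Fp\Gamma$-module, then the invariant ideals satisfy the ascending chain condition (Corollary \ref{ACC}).

Local finiteness cannot be dropped from (L); see \S\ref{Torus}. We do not prove Theorem \ref{B} for coefficient fields of positive characteristic. Nor do we treat the Suzuki and Ree groups or non-rational modules, which are allowed in the irreducible case studied in \cite{P1}.

\subsection{Equidistribution}
Invariant ideals of $K[V]$ correspond to closed invariant subsets of the dual group of $V$, so Theorem \ref{A} is a statement about orbit closures. Over number fields, the corresponding invariant measures were classified by Bekka and Francini \cite{BF} using Ratner's theorem.

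We use two dichotomies instead. The first says that an additive character of a polynomial map is either constant or has mean zero. Results of this type go back to Larick \cite{La} for polynomials in one variable over countable fields; see also \cite{BL} for polynomial rings. We give a short proof of the version we need, based on Lovett's inequality for the bias of multilinear forms \cite{Lo}.

The second says that a character ratio of $G(\Fq)$ either has modulus one or is small. For groups of Lie type this is due to Gluck \cite{Gl}, in a stronger quantitative form. To treat all connected groups, we use the idea from Tao's spectral proof of the algebraic regularity lemma \cite{T} that the Lang--Weil estimates constrain the traces of the powers of an operator.

\subsection{An outline of the paper}
Section \ref{Prelim} collects facts about duality, bias and sums of powers. The two dichotomies are proved in Sections \ref{WeylSec} and \ref{RatioSec}. We deduce Theorems \ref{A} and \ref{B} in Section \ref{ControlSec}, and give applications in Section \ref{Appl}.

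\section{Duality, bias and sums of powers}\label{Prelim}

\subsection{The dual group}\label{Dual}
For $\alpha\in K[H]$ and a normal subgroup $N$ of $H$, let $\alpha_N$ be the part of $\alpha$ supported on $N$. Multiplying by coset representatives, we see that an ideal $I$ is controlled by $N$ if and only if $\alpha_N\in I$ for all $\alpha\in I$.

Let $\widehat V=\Hom(V,\Fp)$ be the profinite group of all additive maps $V\to\Fp$, and let $N^\perp\leq \widehat V$ be the annihilator of a subgroup $N\leq V$. If $A\leq V$ is finite, then
\begin{equation}\label{restr}
(\lambda+N^\perp)|_A=\{\mu\in\widehat A:\mu=\lambda\mbox{ on }A\cap N\}.
\end{equation}
A closed set $X\subseteq \widehat V$ contains $\mu$ if and only if $\mu|_A\in X|_A$ for every finite $A\leq V$.

Fix a primitive $p$th root of unity $\zeta\in\overline K$. The Galois group $\Delta\leq\Fp^\times$ of $K(\zeta)/K$ acts on $\widehat V$ by scalars. We regard $[v]$ as the function $\lambda\mapsto\zeta^{\lambda(v)}$ on $\widehat V$, and write $X(I)$ for the zero set of an ideal $I$ of $K[V]$.

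\begin{lem}
\begin{enumerate}[(a)]
\item The map $I\mapsto X(I)$ is an inclusion reversing bijection from the ideals of $K[V]$ to the closed $\Delta$-stable subsets of $\widehat V$.
\item A $\Gamma$-invariant ideal $I$ is $\Gamma$-prime if and only if $X(I)$ is non-empty and is not a finite union of proper closed $\Gamma\times\Delta$-stable subsets.
\item If $X(I)+N^\perp=X(I)$, then $I$ is controlled by $N$.
\end{enumerate}
\end{lem}
\begin{proof}
Fourier inversion on finite subgroups identifies $K(\zeta)[V]$ with the algebra of locally constant $K(\zeta)$-valued functions on $\widehat V$. The ideals of this algebra correspond to closed subsets, and (a) follows by Galois descent. Part (b) holds because $X(IJ)=X(I)\cup X(J)$. For (c), let $\alpha\in I$ be supported on the finite subgroup $A$. Then $\alpha_N$ is the average of the translates of the function $\alpha$ by the finite $p$-group $N^\perp|_A$. It therefore vanishes on $X(I)$.
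\end{proof}

\subsection{The bias of a multilinear form}\label{Bias}
Let $\psi(a)=e^{2\pi ia/p}$ for $a\in\Fp$, and write $\E$ for the average over a finite set. The \emph{bias} of a multilinear form $B:W_1\times\cdots\times W_d\to\Fp$ on finite $\Fp$-vector spaces is $\bias(B)=\E\,\psi(B)$. This is the probability that $B(-,x_2,\ldots,x_d)$ vanishes on $W_1$. It is therefore non-negative, and it cannot decrease when $W_1$, or by symmetry any $W_i$, is replaced by a subspace. Lovett \cite{Lo} proved that
\begin{equation}\label{Lovett}
\bias(B+B')\geq\bias(B)\bias(B').
\end{equation}
(One may assume that all the $W_i$ are equal, by pulling back to their direct sum.)

Now let $B:(F^m)^d\to\Fp$ be additive in each of its $d$ arguments. Define $\beta(B)$ to be the infimum of the biases of its restrictions to products of finite subgroups of $F^m$. For $a\in F^\times$, let $B^a(x)=B(ax_1,\ldots,ax_d)$.

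\begin{lem}
We have $\beta(B^{a_1}+\cdots+B^{a_s})\geq\beta(B)^s$ for all $a_1,\ldots,a_s\in F^\times$.
\end{lem}
\begin{proof}
Multiplication by $a$ permutes the finite subgroups of $F^m$, so $\beta(B^a)=\beta(B)$. Now apply (\ref{Lovett}).
\end{proof}

\subsection{Sums of powers}\label{Waring}
For $n\geq1$, let $\theta_n:\Fp[F^\times]\to F$ be the ring homomorphism that sends $a\in F^\times$ to $a^n$. Identities like the one in (b) below are classical in Waring's problem; compare \cite{V}.

\begin{lem}
Let $r\geq1$ be prime to $p$.
\begin{enumerate}[(a)]
\item Each $\ker\theta_n$ is a maximal ideal, and $\ker\theta_{pn}=\ker\theta_n$.
\item There are $h_i,g_i\in F^\times$ such that $x=\sum_{i=1}^s(h_ix+g_i)^r$ in $F[x]$.
\item If $\ker\theta_n=\ker\theta_r$, then $n/r$ is a power of $p$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) A subring of $F$ that contains all $n$th powers is a field, because $z^{-1}=z^{n-1}(z^{-1})^n$. Also $\theta_{pn}(\xi)=\theta_n(\xi)^p$.

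(b) For $0\leq j\leq r$, define $\vartheta_j:\Fp[F^\times\times F^\times]\to F$ by $(h,g)\mapsto h^jg^{r-j}$. The image contains all $r$th powers, so the kernel is maximal. The element $(g^{1-r},g)$ is sent to $g^{r(1-j)}$. As $F$ is infinite, it follows that $\ker\vartheta_j\neq\ker\vartheta_1$ for $j\neq1$. Hence there is $\xi$ with $\vartheta_1(\xi)=1/r$ and $\vartheta_j(\xi)=0$ for $j\neq1$. Write $\xi$ as a sum of group elements $(h_i,g_i)$, with repetitions allowed, and use the binomial theorem.

(c) By (b), $\theta_r$ is surjective. So $\theta_n=\sigma\theta_r$ for a field embedding $\sigma:F\to F$. By (b) again, $\sigma(x)=\sum_i(h_ix+g_i)^n$ is a polynomial function of $x$. Since $F$ is infinite and $\sigma$ is multiplicative, this polynomial is a monomial $x^e$. Since $\sigma$ is additive, $e$ is a power of $p$. Finally $a^n=\sigma(a^r)=a^{re}$ for all $a$, so $n=re$.
\end{proof}

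\section{An equidistribution theorem for polynomial maps}\label{WeylSec}

\subsection{Polynomial forms}\label{Forms}
A \emph{polynomial map} from $F^m$ to an $F$-vector space is a finite sum of monomials with coefficients in that space.

\begin{prop}
Let $\Phi:(F^m)^d\to V$ be a polynomial map with $\Phi(0)=0$, and let $\lambda\in\widehat V$. Suppose that $B=\lambda\circ\Phi$ is non-zero and additive in each of its $d$ arguments. Then $\beta(B)=0$.
\end{prop}
\begin{proof}
Suppose that $\beta(B)>0$. Write $\Phi=\sum_{n\geq1}\Phi_n$, with $\Phi_n$ homogeneous of degree $n$. Any $\xi\in\Fp[F^\times]$ is a sum of group elements $a_i$, and
\[\sum_iB^{a_i}=\lambda\circ\sum_n\theta_n(\xi)\Phi_n.\]
Let $r$ be prime to $p$. By Lemma \ref{Waring}(a),(c) and the Chinese remainder theorem, we can choose $\xi$ so that the right hand side is $\lambda\circ\sum_j\Phi_{rp^j}$. These forms add up to $B$ as $r$ varies. Using Lemma \ref{Bias}, we therefore obtain $r$ such that
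\[C=\lambda\circ\sum_j\Phi_{rp^j}\]
is non-zero, is additive in each argument, and has $\beta(C)>0$.

For $c\in F$, let $C_c=\lambda\circ\sum_jc^{p^j}\Phi_{rp^j}$. This is additive in $c$, and $C_{a^r}=C^a$. By Lemma \ref{Waring}(b), every $c$ is a sum of at most $s$ non-zero $r$th powers, with $s$ independent of $c$. Hence
\[\beta(C_c)\geq\delta:=\beta(C)^s>0\quad\mbox{for all }c\in F.\]

Let $D=\Hom(F,\Fp)$, which is an $F$-vector space under $(a\ell)(c)=\ell(ac)$. Define $\Psi:(F^m)^d\to D$ by $\Psi(x)(c)=C_c(x)$. Let $W_1,\ldots,W_d$ be finite subgroups of $F^m$. The restrictions of the forms $C_c$ to $W_1\times\cdots\times W_d$ make up a finite group. The average of $\psi(C_c(x))$ over this group is $1$ if $\Psi(x)=0$, and is $0$ otherwise. Averaging over $x$ as well, we find that
\begin{equation}\label{dense}
\Psi\mbox{ vanishes on a proportion at least $\delta$ of }W_1\times\cdots\times W_d.
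\end{equation}

On the other hand, $\Psi=\sum_j\ell_j\circ\Phi_{rp^j}$, where $\ell_j:V\to D$ is the additive map given by $\ell_j(v)(c)=\lambda(c^{p^j}v)$. It satisfies $\ell_j(a^{p^j}v)=a\,\ell_j(v)$. Choose $b=(b_1,\ldots,b_d)$ with $C(b)\neq0$, and let $Q\geq\deg\Phi$ be a power of $p$. Then
\[(y_1,\ldots,y_d)\mapsto\Psi(y_1^Qb_1,\ldots,y_d^Qb_d)\]
is a polynomial map $F^d\to D$ which is non-zero at $(1,\ldots,1)$. If its degree is $k$, then by the Schwartz--Zippel lemma it vanishes on a proportion at most $k/|W|$ of $W^d$, for any finite subgroup $W$ of $F$. Take $|W|>k/\delta$. Since each $b_i$ is non-zero, $y\mapsto y^Qb_i$ is an isomorphism from $W$ onto a subgroup $W_i$ of $F^m$. These subgroups contradict (\ref{dense}).
\end{proof}

\subsection{The first dichotomy}\label{Weyl}
The general case now follows by Weyl differencing.

\begin{thm}
Let $\varphi:F^m\to V$ be a polynomial map and let $\lambda\in\widehat V$. Suppose that $f=\lambda\circ\varphi$ is not constant. Then for every $\varepsilon>0$ there is a finite subgroup $W_0$ of $F^m$ such that
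\[|\E_{x\in W}\psi(f(x))|\leq\varepsilon\]
for all finite subgroups $W$ of $F^m$ containing $W_0$.
\end{thm}
\begin{proof}
Write $\partial_hf(x)=f(x+h)-f(x)$. All differences of $f$ of order greater than $\deg\varphi$ vanish. So there is a largest $d\geq1$ such that some $d$-fold difference of $f$ is not identically zero. Each $\partial_{x_1}\cdots\partial_{x_d}f$ is then a constant, which we call $B(x_1,\ldots,x_d)$. The form $B$ is non-zero. It is additive in each argument because $\partial_{h+h'}=\partial_h+\partial_{h'}+\partial_h\partial_{h'}$.

We have $B=\lambda\circ\Phi$, where $\Phi(x)=(\partial_{x_1}\cdots\partial_{x_d}\varphi)(0)$. Thus $\beta(B)=0$ by Proposition \ref{Forms}. Applying the Cauchy--Schwarz inequality $d$ times gives
\[|\E_{x\in W}\psi(f(x))|^{2^d}\leq\bias(B|_{W^d}).\]
The result follows from the monotonicity of the bias.
\end{proof}

\section{Character ratios}\label{RatioSec}

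\subsection{A random walk}\label{Walk}
In this section $G$ is a connected algebraic group over a finite field $\mathbb{F}_{q_0}$, $g$ is a non-central element of $G$ lying in $G(\mathbb{F}_{q_0})$, and $q$ runs over the powers of $q_0$. Constants may depend on $G$ and $g$ but not on $q$.

We use the Lang--Weil estimate \cite{LW} in the following form. If $Y$ is an $\mathbb{F}_{q_0}$-variety of dimension at most $n$, then
\[|Y(\Fq)|=c(q)q^n+O(q^{n-1/2}),\]
where $c(q)$ is the number of $n$-dimensional geometric irreducible components of $Y$ that are defined over $\Fq$. The upper bound $O(q^n)$ is uniform over those fibres of a fixed morphism that have dimension at most $n$.

Write $g^x=x^{-1}gx$, and consider the morphisms
\[w_m:G^{2m}\to G,\qquad(x_1,y_1,\ldots,x_m,y_m)\mapsto\prod_{i=1}^mg^{x_i}(g^{-1})^{y_i}.\]
The image of $w_1$ is irreducible, symmetric and contains $1$. By \cite[Proposition I.2.2]{Bo} it generates a closed connected subgroup $M$ defined over $\mathbb{F}_{q_0}$, and $M$ is the image of $w_{m_0}$ for some $m_0$. Let $e=\dim M\geq1$.

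Let $\mu$ be the image under $w_1$ of the uniform probability measure on $G(\Fq)^2$, and let $T$ be the operator of convolution by $\mu$ on $\ell^2(M(\Fq))$.

\begin{lem}
\begin{enumerate}[(a)]
\item The eigenvalues of $T$ are the numbers $a_\chi=|\chi(g)/\chi(1)|^2$, where $\chi$ runs over the irreducible complex characters of $G(\Fq)$.
\item There are constants $m_1$ and $c_1$ such that $\mu^{*m}(h)\leq c_1q^{-e}$ for all $m\geq m_1$ and all $h\in M(\Fq)$.
\item For fixed $m\geq m_1$, the trace of $T^m$ is bounded, and its distance from $\mathbb{Z}$ tends to $0$ as $q\to\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The measure $\mu$ is the convolution of the uniform measures on the conjugacy classes of $g$ and $g^{-1}$. It therefore acts as the scalar $a_\chi$ in the representation with character $\chi$. As an $M(\Fq)$-module, $\ell^2(G(\Fq))$ is a sum of copies of $\ell^2(M(\Fq))$.

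(b) Over a dense open subset of $M$, the fibres of $w_{m_0}$ have dimension $2m_0\dim G-e$. The preimage of the complement is a proper closed subset of $G^{2m_0}$. Counting points, we can write $\nu:=\mu^{*m_0}=\nu_1+\nu_2$, where the $\nu_i$ are non-negative, $\nu_1$ is bounded by $O(q^{-e})$, and $\nu_2$ has total mass $O(q^{-1})$. Each term on the right of
\[\nu^{*e}=\nu_2^{*e}+\sum_{i=0}^{e-1}\nu_2^{*i}*\nu_1*\nu^{*(e-1-i)}\]
is bounded by $O(q^{-e})$. Further convolution by $\mu$ does not increase the maximum, so we may take $m_1=em_0$.

(c) Let $Y=w_m^{-1}(1)$. Then
\[\tr T^m=|M(\Fq)|\,\mu^{*m}(1)=\frac{|M(\Fq)|\,|Y(\Fq)|}{|G(\Fq)|^{2m}},\]
which is bounded by (b). Since this holds for all powers $q$ of $q_0$, the Lang--Weil estimate forces $\dim Y\leq2m\dim G-e$. As $G$ and $M$ are connected, a second application shows that $\tr T^m=c(q)+O(q^{-1/2})$ for an integer $c(q)$.
\end{proof}

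\subsection{The second dichotomy}\label{Ratio}

\begin{thm}
Let $G$ be a connected algebraic group over $\mathbb{F}_{q_0}$, let $g\in G(\mathbb{F}_{q_0})$ and let $\varepsilon>0$. For all sufficiently large powers $q$ of $q_0$, every irreducible complex character $\chi$ of $G(\Fq)$ satisfies
\[|\chi(g)|=\chi(1)\quad\mbox{or}\quad|\chi(g)|\leq\varepsilon\chi(1).\]
\end{thm}
\begin{proof}
We may assume that $g$ is not central. If the statement fails, then along some sequence $q\to\infty$ there are characters $\chi$ with $a_\chi<1$ and $a_\chi\to a>0$.

Suppose first that $a<1$. List the eigenvalues of $T$ with multiplicity as $a_1(q)\geq a_2(q)\geq\cdots\geq0$, continuing with zeros. Since $\tr T^{m_1}$ is bounded, $a_i(q)=O(i^{-1/m_1})$ uniformly in $q$. Pass to a subsequence along which each $a_i(q)$ converges to some $a_i\in[0,1]$. The eigenvalue $a_\chi$ has bounded position in the list, so $a$ is one of the $a_i$. By dominated convergence and Lemma \ref{Walk}(c), $\sum_ia_i^m$ is a non-negative integer for every $m\geq2m_1$. Because $0<a<1$, these integers decrease strictly with $m$, which is impossible.

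So $a=1$. Let $\rho$ be a unitary representation affording $\chi$, and use the Hilbert--Schmidt norm, normalised so that $\|1\|=1$. For a suitable scalar $z$ of modulus one,
\[\eta:=\|\rho(g)-z\|=(2-2\sqrt{a_\chi})^{1/2}\to0.\]
Let $S$ be the support of $\mu^{*m_1}$. By unitary invariance of the norm, $\|\rho(h)-1\|\leq2m_1\eta$ for all $h\in S$.

The set $S$ is symmetric, contains $1$ and generates a normal subgroup $H$ of $G(\Fq)$. By Lemma \ref{Walk}(b), $|H|/|S|$ is bounded. The translates of $S$ by every third vertex of a geodesic in the Cayley graph of $H$ are disjoint, so $H=S^k$ for some $k$ independent of $q$. For large $q$, every element of $\rho(H)$ is therefore within $1/2$ of the identity. The average of $\rho$ over $H$ is then non-zero, so $H$ fixes a non-zero vector. As $H$ is normal and $\rho$ is irreducible, $H$ acts trivially. But $\mu$ is supported on $H$, so $a_\chi=1$, a contradiction.
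\end{proof}

\section{The control theorems}\label{ControlSec}

\subsection{Orbit closures}\label{Orbit}
For $\lambda\in\widehat V$, define
\[N(\lambda)=\{v\in V:\lambda(\gamma v)=\lambda(v)\mbox{ for all }\gamma\in\Gamma\}.\]
This is a $\Gamma$-invariant subgroup of $V$, and it depends only on the $\Gamma\times\Delta$-orbit of $\lambda$.

\begin{thm}
If $\Gamma$ is admissible, then the closure of the $\Gamma$-orbit of any $\lambda\in\widehat V$ is $\lambda+N(\lambda)^\perp$.
\end{thm}
\begin{proof}
The orbit clearly lies in this closed set. Let $A$ be a finite subgroup of $V$ and let $0<\varepsilon<1/|A|$. We claim that there is a finitely supported probability measure on $\Gamma$ for which
\begin{equation}\label{small}
|\E_\gamma\,\psi(\lambda(\gamma v))|\leq\varepsilon\quad\mbox{for all }v\in A\setminus N(\lambda).
\end{equation}
For each such $v$, choose $\gamma_v\in\Gamma$ with $\lambda(\gamma_vv)\neq\lambda(v)$.

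In case (U), there is a product $u(t)=u_1(t_1)\cdots u_m(t_m)$ of the given one-parameter subgroups whose image contains $1$ and all the $\gamma_v$. Each map $t\mapsto u(t)v$ is polynomial, and its composite with $\lambda$ is not constant. By Theorem \ref{Weyl}, we may take $\gamma=u(t)$ with $t$ uniform on a large enough finite subgroup of $F^m$.

In case (L), choose a finite subfield of $F$ over which $G$, the representation $V$, the elements of $A$ and preimages of the $\gamma_v$ are defined. Let $\Fq\subseteq F$ be a large finite extension of it. Take an irreducible character $\chi$ of $V(\Fq)\rtimes G(\Fq)$ lying over the restriction of $\psi\circ\lambda$. By Clifford's theorem,
\[\chi(v)/\chi(1)=\E_{\gamma\in G(\Fq)}\,\psi(\lambda(\gamma v)).\]
This has modulus less than one for $v\in A\setminus N(\lambda)$. So (\ref{small}) follows from Theorem \ref{Ratio}, applied to the connected group $V\rtimes G$.

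Now let $\mu\in\lambda+N(\lambda)^\perp$. The probability that $\lambda\circ\gamma$ agrees with $\mu$ on $A$ is
\[\frac1{|A|}\sum_{v\in A}\E_\gamma\,\psi(\lambda(\gamma v)-\mu(v))\geq\frac{|A\cap N(\lambda)|}{|A|}-\varepsilon>0.\]
As $A$ was arbitrary, $\mu$ lies in the orbit closure.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Let $X=X(I)$. By Lemma \ref{Dual}(a), $N=\bigcap_{\lambda\in X}N(\lambda)$. So for $v\notin N$, the set
\[X_v=\{\lambda\in X:v\in N(\lambda)\}\]
is a proper closed $\Gamma\times\Delta$-stable subset of $X$.

Let $\lambda\in X$, let $\mu\in\lambda+N^\perp$, and let $A\leq V$ be finite. By Lemma \ref{Dual}(b), the complement of $\bigcup_{v\in A\setminus N}X_v$ is dense in $X$. It therefore contains some $\lambda'$ that agrees with $\lambda$ on $A$. We have $A\cap N(\lambda')=A\cap N$, and $\mu$ agrees with $\lambda'$ on this subgroup. By Theorem \ref{Orbit} and (\ref{restr}), $\mu|_A\in X|_A$. Hence $\mu\in X$, and $I$ is controlled by $N$ by Lemma \ref{Dual}(c).

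The image of $K[N]$ in $K[V]/I$ consists of $\Gamma$-fixed elements, each of which generates a $\Gamma$-invariant ideal. Since $I$ is $\Gamma$-prime, this image is a domain. It is algebraic over $K$, so it is a field, and an embedding into $\overline K$ gives the required character.

Finally, a closed $\Gamma\times\Delta$-stable set is the union of the closures of its $\Gamma\times\Delta$-orbits. Each such closure corresponds to a $\Gamma$-prime ideal by Lemma \ref{Dual}(b). This proves the last assertion. \qed

\subsection{Proof of Theorem \ref{B}}
Let $\alpha\in P$, and write $\alpha=\alpha_Z+\sum_{i=1}^nc_ig_i$ with $c_i\in K$ and $g_i\notin Z$. Suppose for a contradiction that $\alpha_Z\notin P$. Choose $x_i\in G(F)$ with $g_ix_i-x_ig_i\notin P$. Since $P$ is prime, there are $r_i\in K[G(F)]$ such that
\[\omega:=\alpha_Z\,r_1(g_1x_1-x_1g_1)\cdots r_n(g_nx_n-x_ng_n)\notin P.\]

Let $\Fq$ be a finite subfield of $F$ over which $G$ and all the group elements involved are defined. The algebra $K[G(\Fq)]$ is semisimple. Hence there is an irreducible representation $\rho$ of $G(\Fq)$ over $\overline K$ that kills $P\cap K[G(\Fq)]$ but does not kill $\omega$. No $\rho(g_i)$ is scalar. By Schur's lemma the elements of $Z\cap G(\Fq)$ act as scalars, so $\rho(\alpha_Z)$ is a non-zero scalar $z$. The elements in the support of $\alpha_Z$ have finite order, so $z$ belongs to a finite set that does not depend on $q$ or $\rho$. If $\chi$ is the character of $\rho$, then taking the trace of $\rho(\alpha)=0$ gives
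\begin{equation}\label{trace}
z=-\sum_{i=1}^nc_i\,\chi(g_i)/\chi(1).
\end{equation}

Fix an embedding into $\mathbb{C}$ of the subfield of $\overline K$ generated by $\overline{\mathbb{Q}}$ and the coefficients of $\alpha$. Then $\chi$ becomes an irreducible complex character with $|\chi(g_i)|<\chi(1)$ for all $i$. Since $F$ is infinite, $q$ can be taken arbitrarily large. The right hand side of (\ref{trace}) then tends to zero by Theorem \ref{Ratio}, while the left hand side is bounded away from zero. This contradiction shows that $P$ is controlled by $Z$.

The image of $K[Z]$ is central in the prime ring $K[G(F)]/P$, so it is a commutative domain. As it is algebraic over $K$, it embeds into $\overline K$. \qed

\section{Applications}\label{Appl}

\subsection{Augmentation ideals}\label{Aug}
For a subgroup $N$ of $V$, let $I_N$ be the kernel of $K[V]\to K[V/N]$. A \emph{section} of $V$ is a quotient of one $\Gamma$-invariant subgroup by another.

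\begin{cor}
Let $\Gamma$ be admissible, and suppose that it acts trivially on no non-zero section of $V$. Then $N\mapsto I_N$ is a bijection from the $\Gamma$-invariant subgroups of $V$ to the $\Gamma$-prime ideals of $K[V]$.
\end{cor}
\begin{proof}
By hypothesis, invariant characters of invariant subgroups are trivial. So every $\Gamma$-prime ideal is some $I_N$, by Theorem \ref{A}.

Conversely, let $N$ be invariant. We first show that every non-zero element of $V/N$ has an infinite orbit. If not, then $V/N$ contains a finite simple $\Fp\Gamma$-module $W$. Choose $\lambda\in N^\perp$ that is non-zero on $W$. By Theorem \ref{Orbit}, the orbit of $\lambda|_W$ is a coset of a submodule of the simple module $\widehat W$. It does not contain $0$, so it is a single point. Then $\Gamma$ acts trivially on $W$, a contradiction.

Now let $\alpha,\alpha'\in K[V/N]$ be non-zero, with supports in finite subgroups $A$ and $A'$. By B. H. Neumann's lemma, $\Gamma$ is not a finite union of cosets of subgroups of infinite index. So $A\cap\gamma A'=0$ for some $\gamma\in\Gamma$. Then $\alpha\cdot\gamma(\alpha')\neq0$, and $I_N$ is $\Gamma$-prime.
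\end{proof}

\subsection{The ascending chain condition}\label{ACC}

\begin{cor}
Let $\Gamma$ be admissible, and suppose that $V$ is a noetherian $\Fp\Gamma$-module. Then the $\Gamma$-invariant ideals of $K[V]$ satisfy the ascending chain condition, and each proper one is a finite intersection of $\Gamma$-prime ideals.
\end{cor}
\begin{proof}
Consider the pairs $(N,\tau)$, where $N\leq V$ is an invariant subgroup and $\tau:N\to\Fp$ is an invariant homomorphism. Extending $\tau$ by the value $\infty$, we regard these pairs as a closed subset of the compact space $(\Fp\cup\{\infty\})^V$. Let $X(N,\tau)\subseteq\widehat V$ be the set of additive extensions of $\tau$.

Let $X$ be closed and $\Gamma$-stable, and let $\mathcal{S}$ be the set of pairs with $X(N,\tau)\subseteq X$. These subsets cover $X$ by Theorem \ref{Orbit}, and $\mathcal{S}$ is closed by (\ref{restr}). Since $N$ is a finitely generated module, the pairs that extend $(N,\tau)$ form an open neighbourhood of it. By compactness, $X$ is a finite union of sets $X(N,\tau)$.

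The sets $X(N,\tau)$ satisfy the descending chain condition, because $V$ is noetherian. Suppose that one of them contains an infinite strictly descending chain of closed $\Gamma$-stable sets, and choose a minimal one with this property. The second term of the chain is a finite union of strictly smaller sets $X(N',\tau')$. The chain stabilises on each of these, which is a contradiction. As $\widehat V=X(0,0)$, Lemma \ref{Dual}(a) gives the ascending chain condition. The last assertion follows by noetherian induction.
\end{proof}

\subsection{A torus over $\Fp(t)$}\label{Torus}
The following example shows that Theorem \ref{A} does not extend to all connected groups over all fields; compare the study of torus actions in \cite{P2}. Let $F=\Fp(t)$, and let $a\in\Gamma=F^\times$ act on $V=F^2$ by $(x,y)\mapsto(ax,a^{-1}y)$. Let $\lambda(x,y)$ be the coefficient of $t^{-1}$ in the Laurent expansion of $x+y$ at $t=0$. The ideal $I$ of elements of $\mathbb{C}[V]$ that vanish on the orbit of $\lambda$ is $\Gamma$-prime.

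Letting $a$ vary over elements with a pole or a zero of high order shows that $N(\lambda)=0$. The conclusion of Theorem \ref{A} would therefore force $I=0$. However, one of $a$ and $a^{-1}$ always lies in $\Fp[[t]]$, so $I$ contains the non-zero element $([(1,0)]-1)([(0,1)]-1)$.

\end{document}
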